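\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Zy}{\mathcal{Z}_y}

\begin{document}

\title{A complex-analytic approach to superstatistics: exact Legendre duality between conjugate variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superstatistics describes a heterogeneous system as a mixture of Boltzmann distributions with a fluctuating inverse temperature $\beta$. Guan, Chang and Yao showed that the law of $\beta$ at fixed energy is again of Boltzmann form. That symmetry holds for every law of $\beta$, so it cannot select one. We determine when it can be strengthened to an exact Legendre duality, in which the two equations of state are inverse functions. For series of $N$ samples from an arbitrary finite spectrum we prove a dichotomy. If the complex energy variance has no zero in a specified domain around the real $\beta$ axis, then for all large $N$ exactly one law of $\beta$ makes the duality exact. Otherwise no law does so for any $N$, and the smallest possible error is $e^{-\Theta(N)}$. In both cases we construct the law, and the error bound is uniform up to the edges of the spectrum. For incommensurate spectra the same criterion decides whether the normalized maximum likelihood distribution is a Bayes mixture at large $N$. We solve the equally spaced three-level system and show that the square-lattice Ising model has no exact dual.
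\end{abstract}

\maketitle

\section{Introduction}

Many complex systems relax quickly on small scales while their surroundings change slowly. Superstatistics models them by averaging Boltzmann distributions over an intensive variable $\beta$ \cite{BC}. The law of $\beta$ is an input to the theory, and it is usually taken from a few standard families \cite{BCS}. It has been discussed in terms of Bayesian inference \cite{Sattin}, of large deviations \cite{Touchette02}, and of the conditional moments of $\beta$ at fixed energy \cite{FD}.

Guan, Chang and Yao \cite{GCY} formulated superstatistics for series of independent measurements, using large deviation theory \cite{Touchette09}. Their main result is a duality symmetry: the law of $\beta$ given the extensive variable $y$ is a Boltzmann distribution in which $y$ is the conjugate variable. The symmetry follows from Bayes' theorem for any law of $\beta$. It concerns the form of the two conditional laws and leaves the second partition function undetermined. Conjugacy in thermodynamics means more, namely that the two potentials are Legendre transforms of each other.

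Whether a law of $\beta$ can achieve this is a positivity problem, which has appeared in two other settings. Letac \cite{Letac} asked when the Legendre transform of a log-Laplace transform is again the log-Laplace transform of a positive measure, called a dual measure. He settled a list of families, including the Bernoulli and multinomial ones. Yahata \cite{Yahata} completed the picture for all simple quadratic families and all multiples of the Legendre transform. In information theory, the same property makes the normalized maximum likelihood (NML) distribution \cite{Shtarkov} a Bayes mixture. Barron, Roos and Watanabe \cite{BRW} obtained such mixtures with signed weights and raised the question of which families allow positive ones. With positive weights, modified Jeffreys priors are known to come within $o(1)$ of the minimax regret attained by NML \cite{XB,TB}. To our knowledge, no existence criterion has been given for general finite spectra.

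In this paper we treat every finite spectrum with one observable, which is the setting of Ref.~\cite{GCY}. We construct a positive law of $\beta$ for which Legendre duality holds with an error exponentially small in the length $N$ of the series (Theorem~\ref{thm1}). We then give a necessary and sufficient condition for the error to vanish at large $N$, and show that the exponential order is optimal when the condition fails (Theorem~\ref{thm2}). For incommensurate spectra the condition remains necessary if duality is required only at the attainable energies (Theorem~\ref{thm3}). Finally we derive pointwise entropy relations and apply the criterion to a three-level system and to the Ising model.

\section{Background}

\subsection{Large deviation thermodynamics and the duality symmetry}

Let the observable take the values $y_1<\dots<y_k$, $k\ge2$, with prior probabilities $f_j>0$. We call it the energy and choose its zero so that $\sum_jf_jy_j=0$. Define
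\begin{equation}
Z(\beta)=\sum_jf_je^{-\beta y_j},\qquad U=-\frac{Z'}{Z},\qquad V=-U',
\end{equation}
and put $\psi=\ln Z$ on the real axis. For real $\beta$, $U$ is the mean energy and $V>0$ is the energy variance. Both are meromorphic in the complex plane. Since the spectrum is bounded, $\beta$ may have either sign.

The equation of state $U$ maps $\mathbb R$ decreasingly onto $(y_1,y_k)$. We denote its inverse by $b$. The Cram\'er rate function, which is minus the entropy function of Ref.~\cite{GCY}, is
\begin{equation}
I(m)=\sup_\beta\{-\beta m-\psi(\beta)\},\qquad I'=-b .
\end{equation}
It is continuous on $[y_1,y_k]$, and $I(0)=I'(0)=0$.

Consider a series of $N$ samples that share one value of $\beta$, that is, a row of the measurement matrix of Ref.~\cite{GCY}. Its mean $m$ lies in a finite set $\mathcal Y_N$ of attainable values, with prior probabilities $f_N(m)$. Let $\beta$ have the law $p(\dd\beta)$ and put $g(\dd\beta)\propto Z(\beta)^{-N}p(\dd\beta)$. The duality symmetry of Ref.~\cite{GCY}, applied to the extensive variable $Nm$, reads
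\begin{equation}\label{sym}
p(m|\beta)=\frac{f_N(m)e^{-N\beta m}}{\mathcal Z_\beta(\beta)},\qquad
p(\dd\beta|m)=\frac{g(\dd\beta)e^{-N\beta m}}{\Zy(m)},
\end{equation}
where
\begin{equation}
\mathcal Z_\beta(\beta)=Z(\beta)^N,\qquad \Zy(m)=\int e^{-N\beta m}g(\dd\beta).
\end{equation}
The energy distribution is $p(m)\propto f_N(m)\Zy(m)$.

Because $e^{-N\beta m}Z(\beta)^{-N}\le e^{NI(m)}$, the function $\Zy$ is finite on all of $[y_1,y_k]$. It is therefore holomorphic in the strip
\begin{equation}
\mathcal S=\{z:\ y_1<\Re z<y_k\},
\end{equation}
where $|\Zy(z)|\le\Zy(\Re z)$. Conversely, any nonzero measure $g\ge0$ with $\Zy$ finite on $[y_1,y_k]$ defines a law $p\propto Z^Ng$, since $\int Z^Ng=\sum_mf_N(m)\Zy(m)$.

\section{Results}

\subsection{The exact form of the duality symmetry}

We call the duality \emph{exact} at length $N$ if
\begin{equation}\label{exact}
\Zy(m)=e^{NI(m)}\qquad\text{for all }m\in[y_1,y_k].
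\end{equation}
Then $g$ is a probability measure, as is seen at $m=0$, and the two potentials $\ln\mathcal Z_\beta$ and $\ln\Zy$ form a Legendre pair. In Letac's terminology, $g$ is a dual measure of the $N$-fold convolution of $f$. By uniqueness of Laplace transforms, at most one law of $\beta$ satisfies Eq.~(\ref{exact}).

The conditional mean of $\beta$ is $\overline\beta(m)=-N^{-1}(\ln\Zy)'(m)$. Up to the normalization of $g$, Eq.~(\ref{exact}) thus says that $\overline\beta=b$: the two equations of state are inverse functions. Further differentiation gives the conditional cumulants
\begin{equation}\label{cum}
\kappa_n(\beta|m)=(-N)^{1-n}\,b^{(n-1)}(m),\qquad n\ge1 .
\end{equation}
Conversely, both sides of Eq.~(\ref{exact}) are real analytic on $(y_1,y_k)$. Hence Eq.~(\ref{cum}) for all $n$ at a single interior energy already implies exact duality.

We measure the distance from exact duality by
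\begin{equation}
\varepsilon_N=\inf_{g\ge0}\ \sup_{y_1\le m\le y_k}\left|\Zy(m)e^{-NI(m)}-1\right| .
\end{equation}
Throughout, $C$, $c'$, $c_1$ and $c_2$ are positive constants that depend only on the levels and their prior probabilities. The value of $C$ may change from line to line.

\subsection{A law of $\beta$ with exponentially accurate duality}

For small $\delta>0$, the functions $b$ and $I$ extend holomorphically to the simply connected domain
\begin{equation}
\Omega=\{z:\operatorname{dist}(z,[y_1,y_k])<4\delta\}\setminus\big((-\infty,y_1]\cup[y_k,\infty)\big),
\end{equation}
and
\begin{equation}\label{cdef}
c=\min_{y_1\le m\le y_k}\big[I(m)-\Re I(m+i\delta)\big]>0
\end{equation}
(see Appendix~\ref{AA}). Define
\begin{equation}
\Phi_\beta(z)=I(z)+\beta z+\psi(\beta).
\end{equation}
This function is nonnegative on $[y_1,y_k]$ and has a double zero at $z=U(\beta)$.

Let $\sigma(\beta)$ be $0$ for $|\beta|\le B$, $\operatorname{sgn}\beta$ for $|\beta|\ge B+1$, and linear in between. The constant $B$ is fixed in Appendix~\ref{AA}. We set
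\begin{equation}\label{W}
a(\beta)=U(\beta)+i\delta-\delta\sigma(\beta),\qquad
W_N(\beta)=\frac{N}{2\pi i}\int_{\overline{a(\beta)}}^{a(\beta)}e^{N\Phi_\beta(z)}\,\dd z ,
\end{equation}
where the path lies in $\Omega$. This is a truncated inverse Laplace transform. For large $|\beta|$ its endpoints are bent past the edge of the spectrum, which keeps the tails positive.

\begin{theorem}\label{thm1}
For every finite spectrum and all sufficiently large $N$, the function $W_N$ is continuous, strictly positive and integrable. Take $p(\dd\beta)\propto W_N(\beta)\dd\beta$ and $g(\dd\beta)=W_N(\beta)Z(\beta)^{-N}\dd\beta$. Then
\begin{align}
\left|\Zy(m)e^{-NI(m)}-1\right|&\le\frac{y_k-y_1+2\delta}{\pi\delta}\,e^{-cN},&& y_1\le m\le y_k,\label{err}\\
\left|\overline\beta(m)-b(m)\right|&\le C\,(1+|b(m)|)\,e^{-cN},&& y_1<m<y_k.\label{err2}
\end{align}
\end{theorem}

The derivation is in Appendix~\ref{AB}. At fixed $\beta$ one has $W_N(\beta)\sim\sqrt{NV(\beta)/2\pi}$, so the leading term is the Jeffreys prior. Equation~(\ref{W}) supplies the corrections to all orders in $1/N$, including those near the spectral edges.

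\subsection{The criterion for exact duality}

Let $\mathcal D$ be the connected component containing the real axis of the open set
\begin{equation}
\{\beta\in\mathbb C:\ Z(\beta)\ne0,\ \ y_1<\Re U(\beta)<y_k\}.
\end{equation}
It consists of the complex inverse temperatures that can be reached from real ones while the real part of the mean energy stays inside $(y_1,y_k)$.

\begin{theorem}\label{thm2}
For every finite spectrum the following statements are equivalent.
\begin{enumerate}
\item[(a)] The variance $V$ has no zero in $\mathcal D$.
\item[(b)] The inverse equation of state $b$ extends holomorphically to $\mathcal S$.
\item[(c)] Exact duality holds for some law of $\beta$ at some length $N$.
\item[(d)] At every sufficiently large $N$, exact duality holds for some law of $\beta$.
\item[(e)] $\liminf_{N\to\infty}N^{-1}\ln\varepsilon_N=-\infty$.
\end{enumerate}
If they hold, then for large $N$ the unique exactly dual law has the strictly positive density
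\begin{equation}\label{law}
p(\beta)=\frac{W_N^\infty(\beta)}{\mathcal C_N},\qquad
W_N^\infty(\beta)=\frac{N}{2\pi}\int_{-\infty}^{\infty}e^{N\Phi_\beta(U(\beta)+iu)}\,\dd u,
\end{equation}
where $\mathcal C_N=\sum_{m\in\mathcal Y_N}f_N(m)e^{NI(m)}$. If they fail, then
\begin{equation}\label{dich}
e^{-CN}\le\varepsilon_N\le e^{-c'N}\qquad\text{for all large }N .
\end{equation}
\end{theorem}

Appendix~\ref{AC} proves the equivalence of (a)--(d) and Eq.~(\ref{law}). Appendix~\ref{AD} proves the lower bound in Eq.~(\ref{dich}) when (a) fails, and the upper bound is Theorem~\ref{thm1}. Since (d) trivially implies (e), this completes the theorem.

Holomorphy in a strip is a standard necessary condition for a Laplace transform. The main point of Theorem~\ref{thm2} is that here it also forces positivity. The reason is that $b$ is an inverse function, so its extension is one-to-one. This makes $|e^{I}|$ decrease along vertical lines away from the real axis.

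The result is analogous to saddle-point theorems on the positivity of the coefficients of high powers of a polynomial \cite{DeAngelis,MS}. In the tails we integrate along a path of steepest descent, a device familiar from the theory of stable densities \cite{Zolotarev}.

A stronger hypothesis removes the restriction to large $N$. The next statement is an application of the infinite divisibility test used by Letac \cite{Letac}.

\begin{proposition}\label{prop}
If $b$ extends holomorphically to the upper half-plane, exact duality holds at every $N\ge1$.
\end{proposition}

\begin{proof}
By reflection, $b$ is holomorphic off the rays $(-\infty,y_1]$ and $[y_k,\infty)$. It is one-to-one because $U(b(z))=z$. Since $b(\bar z)=\overline{b(z)}$, it is real only on the real axis, and $b'(0)<0$ shows that $-b$ maps the upper half-plane into itself. The Nevanlinna representation \cite{Donoghue} gives
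\[
I''(m)=\alpha_0+\int\frac{\rho(\dd t)}{(t-m)^2},
\]
with $\alpha_0\ge0$ and $\rho\ge0$ carried by the two rays. Inserting $(t-m)^{-2}=\int_0^\infty se^{-s|t-m|}\dd s$ yields $I''(m)=\int e^{-sm}\nu(\dd s)$ for a measure $\nu\ge0$ of mass $I''(0)$. Therefore
\[
NI(m)=N\int\frac{e^{-sm}-1+sm}{s^2}\,\nu(\dd s).
\]
This is Kolmogorov's canonical form of $\ln\langle e^{-mX}\rangle$ for an infinitely divisible variable $X$. We take $g$ to be the law of $X/N$.
\end{proof}

\subsection{The attainable energies and Bayesian inference}

The largest likelihood of an observed mean is $\sup_\beta p(m|\beta)=f_N(m)e^{NI(m)}$. Dividing by $\mathcal C_N$ gives the NML distribution, and $\ln\mathcal C_N$ is the minimax value of the regret $\ln[\sup_\beta p(m|\beta)/p(m)]$ \cite{Shtarkov}. Under exact duality the superstatistical energy distribution is therefore NML. Table~\ref{tab} lists the correspondences.

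\begin{table}[h]
\caption{\label{tab}Quantities of an exactly dual system and their counterparts in inference.}
\begin{ruledtabular}
\begin{tabular}{ll}
Superstatistical thermodynamics & Statistical inference\\ \hline
Inverse equation of state $b(m)$ & Maximum likelihood estimate, equal to the posterior mean\\
Energy distribution $p(m)$ & Normalized maximum likelihood\\
Law of $\beta$, Eq.~(\ref{law}) & Prior whose mixture is exactly minimax\\
$\ln\mathcal C_N$ & Minimax regret\\
\end{tabular}
\end{ruledtabular}
\end{table}

Theorem~\ref{thm1} has a consequence for every one-parameter exponential family on a finite alphabet. By Eq.~(\ref{err}), $\int W_N=\mathcal C_N[1+O(e^{-cN})]$. The Bayes mixture with prior proportional to $W_N$ thus has regret
\begin{equation}
\ln\mathcal C_N+O(e^{-cN})
\end{equation}
on every data series, including those at the boundary. For these families this replaces the $o(1)$ of Refs.~\cite{XB,TB} by an exponentially small term.

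NML is a Bayes mixture precisely when some $g\ge0$ satisfies Eq.~(\ref{exact}) on the finite set $\mathcal Y_N$. This looks much weaker than exact duality, but for generic spectra it is not. Call the spectrum \emph{incommensurate} if $(y_j-y_1)/(y_k-y_1)$ is irrational for some $j$.

\begin{theorem}\label{thm3}
Let the spectrum be incommensurate. If $V$ has no zero in $\mathcal D$, then NML is a Bayes mixture with a positive prior for all large $N$. If $V$ has a zero in $\mathcal D$, then for all large $N$ it is not a Bayes mixture with any nonnegative prior.
\end{theorem}

The first assertion follows from Theorem~\ref{thm2} and does not need incommensurability. The second is derived in Appendix~\ref{AD}. Together they answer the question of Ref.~\cite{BRW} for these families at large $N$.

\subsection{Thermodynamic relations of the exactly dual system}

Following Ref.~\cite{GCY}, let $H[m|\beta)$ be the relative entropy of $p(m|\beta)$ with respect to $f_N$, and let $H[\beta|m)$ be that of $p(\dd\beta|m)$ with respect to $g$. Equation~(\ref{sym}) gives
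\begin{equation}
H[m|\beta)=NI(U(\beta)),\qquad H[\beta|m)=-Nm\overline\beta(m)-\ln\Zy(m).
\end{equation}
Under exact duality, $\overline\beta=b$ and $-mb(m)-I(m)=\psi(b(m))$. Hence, for all $\beta$ and all interior $m$,
\begin{equation}\label{rel}
H[m|\beta)=\ln\Zy\big(U(\beta)\big),\qquad H[\beta|m)=\ln\mathcal Z_\beta\big(\overline\beta(m)\big).
\end{equation}
The relative entropy of each variable is the potential of the other, evaluated at the conditional mean. The entropy relation of Ref.~\cite{GCY} connects averages over the joint law, whereas Eq.~(\ref{rel}) holds point by point. The first relation is in fact equivalent to Eq.~(\ref{exact}).

Equation~(\ref{cum}) with $n=2$ also gives
\begin{equation}
\operatorname{Var}(\beta\,|\,m)\,\operatorname{Var}\big(Nm\,|\,\beta=b(m)\big)=1 .
\end{equation}
An energy--temperature uncertainty relation of Mandelbrot's type \cite{Mandelbrot} thus holds as an equality at finite $N$.

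\subsection{Two simple systems: three levels and the 2D Ising model}

The existence of an exact dual is unaffected by an affine change of the energy, or by replacing $f_j$ with a multiple of $f_je^{-\beta_0y_j}$. These operations only rescale, tilt or shift $g$. Three equally spaced levels can therefore be reduced to the levels $-1,0,1$ with weights proportional to $1,\alpha,1$, where $\alpha=f_2/\sqrt{f_1f_3}$. Solving $U(\beta)=z$ gives
\begin{equation}
e^{-b(z)}=\frac{\alpha z+\sqrt{4+(\alpha^2-4)z^2}}{2(1-z)} .
\end{equation}
If $\alpha>2$, there are branch points at $z=\pm2i/\sqrt{\alpha^2-4}$, inside $\mathcal S$, so (b) fails. If $\alpha\le2$, the radicand has no zero in the upper half-plane, and the numerator can vanish only at $z=\pm1$. Proposition~\ref{prop} then applies. Thus exact duality holds at every $N$ if
\begin{equation}
f_2^2\le4f_1f_3,
\end{equation}
and at no $N$ otherwise. In particular, the spin-1 paramagnet ($\alpha=1$) has an exact dual.

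For larger systems the criterion yields a test involving only two cumulants. Suppose that the prior is symmetric under $y\to-y$, with second and fourth cumulants $\kappa_2$ and $\kappa_4$. Then
\[
-b(z)=\frac{z}{\kappa_2}-\frac{\kappa_4z^3}{6\kappa_2^4}+\cdots .
\]
With $\lambda=4y_k/\pi$, the map $\zeta\mapsto\lambda\arctan\zeta$ takes the unit disc conformally onto $\mathcal S$. If (b) holds, the function
\begin{equation}
-\frac{\kappa_2}{\lambda}\,b(\lambda\arctan\zeta)=\zeta-\left(\frac13+\frac{\kappa_4\lambda^2}{6\kappa_2^3}\right)\zeta^3+\cdots
\end{equation}
is one-to-one on the disc. Any such function $\zeta+a_2\zeta^2+a_3\zeta^3+\cdots$ satisfies $|a_3-a_2^2|\le1$, by the area theorem \cite{Duren}. Exact duality at any $N$ therefore requires
\begin{equation}\label{test}
\frac{\kappa_4\,y_k^2}{\kappa_2^3}\le\frac{\pi^2}{4}.
\end{equation}

Now take the zero-field Ising energy $-J\sum_{\langle i,j\rangle}s_is_j$, $J>0$, on a bipartite graph with $n_b$ bonds and $n_p$ four-cycles. The uniform prior on spins gives a symmetric energy distribution with $y_k=Jn_b$ and $\kappa_2=J^2n_b$. A product of four bond variables has nonzero mean only if the bonds pair up or form a four-cycle. The fourth moment is thus $J^4(3n_b^2-2n_b+24n_p)$, and $\kappa_4=J^4(24n_p-2n_b)$.

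For the $L\times L$ lattice with free boundaries, $n_b=2L(L-1)$ and $n_p=(L-1)^2$. Hence
\begin{equation}
\frac{\kappa_4\,y_k^2}{\kappa_2^3}=10-\frac{12}{L}\ge4>\frac{\pi^2}{4}\qquad(L\ge2).
\end{equation}
No law of $\beta$ makes the duality exact for this model, at any size $L\ge2$ and any $N$. This includes the $4\times4$ example of Ref.~\cite{GCY}. The law of Theorem~\ref{thm1} nevertheless attains the optimal exponential order in Eq.~(\ref{dich}).

\section{Conclusion}

We have strengthened the duality symmetry of superstatistics from a symmetry of form to a Legendre duality. Every finite spectrum admits a law of $\beta$ for which this duality holds with exponential accuracy. The error can be removed at large $N$ exactly when the complex energy variance has no zero in $\mathcal D$, and the law of $\beta$ is then unique and explicit. Exact duality is a selection principle, and we do not claim that a given fluctuating environment realizes the selected law.

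Three questions remain open. We do not know whether condition (a) implies exact duality at small $N$ outside the range of Proposition~\ref{prop}. For commensurate spectra, we have shown that (a) is sufficient for duality on $\mathcal Y_N$ alone, but not that it is necessary. Finally, our arguments use one complex variable and do not cover several observables.

\appendix

\section{The inverse equation of state near the real axis}\label{AA}

The substitution $(y,\beta)\to(-y,-\beta)$ exchanges the two spectral edges, so here and below we treat only $y_1$. Put $\Delta=y_2-y_1$. For large $\Re\beta$,
\begin{equation}\label{edge}
U(\beta)-y_1=Ae^{-\Delta\beta+h(\beta)},\qquad A=\Delta f_2/f_1 .
\end{equation}
Here $h$ is holomorphic and real on the real axis, and $h,h'\to0$ as $\Re\beta\to+\infty$, uniformly in $\Im\beta$.

Choose a closed right half-plane on which $h$ is bounded and $|h'|\le\Delta/3$. There is $r>0$ such that, for $0<|x|<r$ and any value of $\ln x$, the map $\beta\mapsto[\ln A-\ln x+h(\beta)]/\Delta$ is a contraction of this half-plane. Its fixed point is holomorphic in $\ln x$ and continues $b(y_1+x)$. Differentiating gives
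\begin{equation}\label{bprime}
-\Delta\,x\,b'(y_1+x)=\frac{1}{1-h'/\Delta}=1+\epsilon(x),\qquad|\epsilon(x)|\le\tfrac12 .
\end{equation}
Integration along circles and along the positive axis yields, for $0\le\arg x\le\pi$,
\begin{equation}\label{imb}
\Im b(y_1+x)\le-\frac{\arg x}{2\Delta},\qquad|b(y_1+x)|\le C\big(1+\big|\ln|x|\big|\big).
\end{equation}

On $[y_1+r/2,\,y_k-r/2]$ the function $b$ is real analytic with $b'<0$. So we can choose $\delta<\min(r,y_k-y_1)/8$ such that $b$ is holomorphic in $\Omega$ and
\begin{equation}\label{sign}
\Im b(z)<0\qquad(z\in\Omega,\ \Im z>0).
\end{equation}
We extend $I$ to $\Omega$ by $I'=-b$.

Let $\mathbb B=\{x:|x|\le3\delta,\ \Im x\ge0\}$, with the negative axis approached from above. By Eq.~(\ref{imb}), $|I'(y_1+x)|\le C|x|^{-1/2}$ on $\mathbb B\setminus\{0\}$. Thus $I(y_1+x)$ is continuous on $\mathbb B$, and
\begin{align}
|I(y_1+x)-I(y_1+x')|&\le C|x-x'|^{1/2},&&x,x'\in\mathbb B,\label{holder}\\
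\Im I(y_1-s)=\int_0^s\Im b(y_1-t)\,\dd t&\le-\frac{\pi s}{2\Delta},&&0\le s\le3\delta.\label{cut}
\end{align}
Moreover,
\begin{equation}\label{vert}
\frac{\partial}{\partial u}\Re I(m+iu)=\Im b(m+iu).
\end{equation}
Equations~(\ref{sign}) and (\ref{vert}), with compactness, prove Eq.~(\ref{cdef}).

We now fix $B\ge1$ so large that, for $\beta\ge B$, we have $U(\beta)-y_1\le\delta/2$ and $\beta>|b(y_1+t+i\delta)|$ for all $|t|\le\delta$. We impose the mirror conditions for $\beta\le-B$. Note that
\[
\Re\Phi_\beta(U(\beta)+iu)=\Re I(U(\beta)+iu)-I(U(\beta)),
\]
which is at most $-c$ at $u=\delta$. Since $\Phi_\beta'=\beta-b$, the real part decreases further as we move horizontally toward $a(\beta)$. For every real $\beta$ we therefore have
\begin{equation}\label{horiz}
\Re\Phi_\beta\le-c\quad\text{on the segment from }U(\beta)+i\delta\text{ to }a(\beta).
\end{equation}

\section{Derivation of Theorem~\ref{thm1}}\label{AB}

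Continuity of $W_N$ is clear from its definition. By conjugation symmetry,
\[
W_N(\beta)=\frac N\pi\Im\int_{U(\beta)}^{a(\beta)}e^{N\Phi_\beta(z)}\dd z .
\]

\subsection{Positivity}

\begin{lemma}\label{pos}
For all large $N$ and all real $\beta$, $W_N(\beta)\ge c_1N^{-3}/(1+\beta^2)$.
\end{lemma}

\begin{proof}
\emph{Bounded $\beta$.} Integrate vertically to $U(\beta)+i\delta$ and then horizontally. The horizontal part is $O(Ne^{-cN})$ by Eq.~(\ref{horiz}). On the vertical line, $\Re\Phi_\beta$ is strictly decreasing in $|u|$, and $\Phi_\beta(U(\beta)+iu)=-u^2/[2V(\beta)]+O(u^3)$. Laplace's method gives $W_N=\sqrt{NV/2\pi}\,[1+o(1)]$, uniformly on compact sets of $\beta$. It remains to treat $\beta\ge B_1$, for a constant $B_1\ge B+1$ that we may choose large.

\emph{The path of steepest descent.} Put $\varphi(x)=\Phi_\beta(y_1+x)$ on $\mathbb B$, and $x_0=U(\beta)-y_1$. We have
\[
\varphi(0)=\ln\Big(1+\sum_{j\ge2}\frac{f_j}{f_1}e^{-\beta(y_j-y_1)}\Big)\in(0,C].
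\]
Together with Eq.~(\ref{holder}) this gives, uniformly in $\beta\ge0$,
\begin{equation}\label{phi}
\varphi(x)=\beta x+O(1),\qquad|\varphi(x)-\varphi(x')|\le\beta|x-x'|+C|x-x'|^{1/2}.
\end{equation}
On $[0,3\delta]$ we have $\varphi\ge0$, and on $[-3\delta,0)$ we have $\Im\varphi<0$ by Eq.~(\ref{cut}). So $\varphi$ takes no negative real value on the diameter of $\mathbb B$. Above the diameter, $\varphi'=\beta-b\ne0$ by Eq.~(\ref{sign}).

Since $\varphi(x_0)=\varphi'(x_0)=0<\varphi''(x_0)$, a curve $x(t)$ with $\varphi(x(t))=-t$ leaves $x_0$ upward. It meets no critical point and cannot return to the diameter. Because $\varphi$ is bounded on $\mathbb B$, the curve reaches the semicircle at some $t=T$. Equation~(\ref{phi}) gives $\beta x(T)=-T+O(1)$ with $|x(T)|=3\delta$. Hence $T=3\delta\beta+O(1)$ and $x(T)=-3\delta+O(1/\beta)$.

For $B_1$ large, $T\ge1$, and both $x(T)$ and $a(\beta)-y_1$ have real part at most $-\delta/2$. On the segment joining them, Eq.~(\ref{phi}) then gives
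\begin{equation}\label{far}
\Re\varphi\le-\beta\delta/4 .
\end{equation}
Write $v(t)=\Im x(t)\ge0$. Integrating along the curve and then along this segment, and integrating by parts, we obtain
\begin{equation}\label{desc}
W_N(\beta)\ge\frac N\pi\int_0^Te^{-Nt}\dd v(t)-CNe^{-N\beta\delta/4}
\ge\frac{N^2}{\pi}\int_0^1e^{-Nt}v(t)\,\dd t-CNe^{-N\beta\delta/4}.
\end{equation}

\emph{The height of the path.} We claim that $v(t)\ge c_2t^4/\beta^2$ for $0<t\le1$. Write $v(t)=\theta/\beta^2$, where we may assume $\theta<1$, and let $\xi=\Re x(t)$. By Eq.~(\ref{phi}),
\[
|\varphi(\xi)+t|\le C\sqrt\theta/\beta .
\]
If $\xi\ge0$, then $\varphi(\xi)\ge0$, so $t\le C\sqrt\theta$. If $\xi<0$, the imaginary part of this inequality and Eq.~(\ref{cut}) give $|\xi|\le C\sqrt\theta/\beta$. In that case
\[
t\le\varphi(0)+t\le|\varphi(0)-\varphi(\xi)|+|\varphi(\xi)+t|\le C\theta^{1/4}.
\]
Both cases give the claim.

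The first term on the right of Eq.~(\ref{desc}) is therefore at least a constant times $N^{-3}\beta^{-2}$. For large $N$ the second term is less than half of this, uniformly in $\beta\ge B_1$.
\end{proof}

\subsection{The error}

Fix $m\in(y_1,y_k)$. Let $F_L(\beta)$ and $F_R(\beta)$ be the values of
\[
\frac1{2\pi i}\int_{\overline{a(\beta)}}^{a(\beta)}\frac{e^{N[I(z)-I(m)+\beta(z-m)]}}{z-m}\,\dd z
\]
along paths in $\Omega$ that cross the real axis once, to the left and to the right of $m$ respectively. The residue theorem gives $F_R-F_L=1$.

As $\beta\to+\infty$, the path for $F_L$ can be kept, with bounded length, in a fixed compact subset of $\Omega\cap\{\Re z<m\}$. Thus $F_L\to0$ and $F_R\to1$. In the same way $F_R\to0$ as $\beta\to-\infty$.

The exponent in the integrand equals $N[\Phi_\beta(z)-\Phi_\beta(m)]$. Except at the four corners of $\sigma$, differentiation gives
\[
F_R'(\beta)=e^{-N\Phi_\beta(m)}\left\{W_N(\beta)+\frac1\pi\Im\frac{a'(\beta)\,e^{N\Phi_\beta(a(\beta))}}{a(\beta)-m}\right\}.
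\]
We integrate over $\beta$ and use $\int W_Ne^{-N\Phi_\beta(m)}\dd\beta=\Zy(m)e^{-NI(m)}$. The result is the identity
\begin{equation}\label{ident}
\Zy(m)e^{-NI(m)}=1-E(m),\qquad
E(m)=\frac1\pi\int e^{-N\Phi_\beta(m)}\Im\frac{a'(\beta)\,e^{N\Phi_\beta(a(\beta))}}{a(\beta)-m}\,\dd\beta .
\end{equation}
Here $\Phi_\beta(m)\ge0$, $\Re\Phi_\beta(a(\beta))\le-c$, $|a(\beta)-m|\ge\delta$, and $\int|a'|\dd\beta=y_k-y_1+2\delta$. This proves Eq.~(\ref{err}) for interior $m$. Since $W_N>0$, monotone convergence on each half-line of $\beta$ extends it to the endpoints. Then $\int W_N\dd\beta=\sum_mf_N(m)\Zy(m)$ is finite.

By Eq.~(\ref{edge}), $a'(\beta)$ decays exponentially, so $\int|\beta a'|\dd\beta<\infty$. Differentiating $E$ under the integral, with $\Phi_\beta'(m)=\beta-b(m)$, gives $|E'(m)|\le CN(1+|b(m)|)e^{-cN}$. Finally $\overline\beta=b+E'/[N(1-E)]$, which proves Eq.~(\ref{err2}).

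\section{Derivation of the criterion for exact duality}\label{AC}

We first show that the continuation of $b$ can meet only algebraic singularities, except above the two spectral edges.

\begin{lemma}\label{lift}
Let $\gamma:[0,1)\to\mathbb C$ be continuous, and suppose that $U(\gamma(t))\to z_*\in(\mathbb C\cup\{\infty\})\setminus\{y_1,y_k\}$ as $t\to1$. Then $\gamma(t)$ converges to a finite point $\beta_*$, and $U(\beta_*)=z_*$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{edge}) and its mirror image, $\Re\gamma$ is bounded. Hence $Z$ and $Z'$ are bounded along $\gamma$. Put $Q=Z'+z_*Z=(z_*-U)Z$ if $z_*$ is finite, and $Q=Z=-Z'/U$ otherwise. Then $Q(\gamma(t))\to0$, and $Q(\beta)=\sum_jq_je^{-\beta y_j}$ with not all $q_j$ zero.

Suppose that $\gamma$ has no finite limit. Then there are $d>0$ and $t_n<t_n'$, both tending to $1$, with $|\gamma(t_n')-\gamma(t_n)|=d$. Along a subsequence the numbers $e^{-\gamma(t_n)y_j}$ converge to nonzero limits. Thus $Q(\gamma(t_n)+\zeta)$ converges locally uniformly in $\zeta$ to an exponential sum $Q_*\not\equiv0$. For $0<\rho<d$, each arc $\gamma([t_n,t_n'])-\gamma(t_n)$ meets the circle $|\zeta|=\rho$. So $Q_*$ has a zero on every such circle, which is impossible.
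\end{proof}

\subsection{Equivalence of (a) and (b), and necessity of (b)}

Assume (a), and continue $b$ along any path in $\mathcal S$ that starts on the real axis. The values of $b$ stay in $\mathcal D$. By Lemma~\ref{lift} they converge at the end of any interval of continuation, and the limit lies in $\mathcal D$. There $U'\ne0$, so the continuation goes on. The monodromy theorem gives (b).

Assume (b). Then $U(b(z))=z$ on $\mathcal S$, so $b$ is one-to-one and $U'\ne0$ on $b(\mathcal S)$. The set $b(\mathcal S)$ is open and connected and contains $\mathbb R$. It is also closed in $U^{-1}(\mathcal S)$: if $b(z_n)\to\beta$ with $U(\beta)\in\mathcal S$, then $z_n\to U(\beta)$ and $\beta=b(U(\beta))$. Hence $b(\mathcal S)=\mathcal D$, and (a) holds.

Assume (c). Then $-\Zy'/(N\Zy)$ continues $b$ meromorphically to $\mathcal S$, and $U(b(z))=z$ away from its poles. If $z_0\in\mathcal S$ were a pole, $b$ would take real values $\beta_n\to+\infty$ at points $z_n\to z_0$. This is impossible, because $z_n=U(\beta_n)\to y_1$. So (c) implies (b). Clearly (d) implies (c).

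\subsection{Sufficiency of (b)}

\begin{lemma}\label{strip}
Assume (b). There is $\tau>0$ such that, for all $m\in(y_1,y_k)$ and $u\ge\delta$,
\[
\Re I(m+iu)-I(m)\le\min(-c,\ C-\tau u),\qquad|b(m+iu)|\le C,\qquad\int_\delta^\infty|b'(m+is)|\,\dd s\le C .
\]
\end{lemma}

\begin{proof}
Since $b$ is one-to-one and commutes with conjugation, it is real only on the real axis. Equation~(\ref{sign}) therefore holds in the whole upper half of $\mathcal S$. With Eqs.~(\ref{cdef}) and (\ref{vert}), this gives the bound $-c$.

By Lemma~\ref{lift}, $b(iu)$ converges as $u\to+\infty$ to a zero $\beta_0$ of $Z$. This zero is not real, so $\Im\beta_0<0$. The pole of $U$ at $\beta_0$ is simple, so $U$ has a local inverse $\beta_0+O(1/z)$ that is holomorphic near $z=\infty$. This inverse agrees with $b$ far up the imaginary axis, and hence on $\mathcal S\cap\{\Im z>R\}$ for large $R$. In that region $b$ is bounded, $b'=O(|z|^{-2})$, and $\Im b\le-\tau$ with $\tau=|\Im\beta_0|/2$. Equation~(\ref{vert}) gives the bound $C-\tau u$.

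Next let $z_*$ be a boundary point of $\mathcal S$ with $\delta\le\Im z_*\le R$. By Lemma~\ref{lift}, $b$ has a limit $\beta_*$ along the horizontal segment ending at $z_*$. Near $\beta_*$ we can write $U=z_*+\chi^n$, with a local coordinate $\chi$ and an integer $n\ge1$. For one branch of the root, $b(z)=\chi^{-1}\big((z-z_*)^{1/n}\big)$ on the end of that segment, and hence on a half-disc in $\mathcal S$ centered at $z_*$. On this half-disc $b$ is bounded and
\[
|b'(z)|\le C\,|\Im(z-z_*)|^{1/n-1}.
\]
The right side is integrable along vertical lines, uniformly in $\Re z$. Finitely many such half-discs and a compact subset of $\mathcal S$ cover $\mathcal S\cap\{\delta\le\Im z\le R\}$. This proves the last two bounds.
\end{proof}

By Lemma~\ref{strip}, the integral in Eq.~(\ref{law}) converges, and its line of integration may be moved to any $\Re z=m\in(y_1,y_k)$. Thus
\[
W_N^\infty(\beta)Z(\beta)^{-N}e^{-N\beta m}=\frac N{2\pi}\int e^{NI(m+iu)}e^{iN\beta u}\,\dd u .
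\]
The right side is bounded in $\beta$ for every $m$. Applying this on either side of a given $m$ shows that the left side decays exponentially in $|\beta|$. Fourier inversion at $u=0$ then shows that $g=W_N^\infty Z^{-N}\dd\beta$ satisfies Eq.~(\ref{exact}) for interior $m$.

It remains to prove that $W_N^\infty>0$. Let $\Gamma$ run horizontally from $a=a(\beta)$ to $U(\beta)+i\delta$, and then vertically to infinity. Then
\[
W_N^\infty-W_N=\frac N\pi\Im\int_\Gamma e^{N\Phi_\beta}\dd z .
\]
By Eq.~(\ref{horiz}) and Lemma~\ref{strip}, uniformly in $\beta$,
\begin{equation}\label{Gam}
\int_\Gamma\big(1+|b|^2+|b'|\big)\,e^{N\Re\Phi_\beta}\,|\dd z|\le Ce^{-cN}.
\end{equation}
For $|\beta|\ge B_1$ we integrate the factor $e^{N\beta z}$ by parts twice:
\[
\int_\Gamma e^{N\Phi_\beta}\dd z=-\frac{e^{N\Phi_\beta(a)}}{N\beta}\Big(1+\frac{b(a)}{\beta}\Big)
+\frac1{\beta^2}\int_\Gamma\Big(b^2-\frac{b'}N\Big)e^{N\Phi_\beta}\dd z .
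\]
The first term is $O(e^{-N|\beta|\delta/4})$ by Eq.~(\ref{far}), and the second is $O(\beta^{-2}e^{-cN})$ by Eq.~(\ref{Gam}). For $|\beta|\le B_1$ we use Eq.~(\ref{Gam}) directly. Altogether, for large $N$ and all real $\beta$,
\begin{equation}
|W_N^\infty(\beta)-W_N(\beta)|\le\frac{CNe^{-c'N}}{1+\beta^2}.
\end{equation}
Comparison with Lemma~\ref{pos} shows that $W_N^\infty>0$ on all of $\mathbb R$ once $N$ is large. Monotone convergence extends Eq.~(\ref{exact}) to the endpoints, and $\int W_N^\infty\dd\beta=\sum_mf_N(m)\Zy(m)=\mathcal C_N$. This proves (d) and Eq.~(\ref{law}).

\section{Derivation of the lower bounds}\label{AD}

Suppose that $V(\beta_c)=0$ for some $\beta_c\in\mathcal D$, which cannot be real. Choose a bounded domain $X$, with closure in $\mathcal D$, that contains $\beta_c$ and a compact real interval $J_0$ of positive length. The function
\[
\Lambda(\beta)=e^{-\beta U(\beta)}/Z(\beta)
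\]
is holomorphic and nonzero in $\mathcal D$. It satisfies $\Lambda'/\Lambda=-\beta U'$, and it equals $e^{I(U(\beta))}$ for real $\beta$.

Since $U'(\beta_c)=0$, there is a holomorphic map $s\ne\mathrm{id}$ near $\beta_c$ that fixes $\beta_c$ and satisfies $U\circ s=U$. The logarithmic derivative of $(\Lambda\circ s)/\Lambda$ is $[\beta-s(\beta)]U'(\beta)\not\equiv0$, so this ratio does not have constant modulus. We can therefore fix $\beta_1,\beta_2\in X\setminus J_0$ with
\[
U(\beta_1)=U(\beta_2),\qquad|\Lambda(\beta_1)|>|\Lambda(\beta_2)| .
\]

Let $g\ge0$ be any measure with $\Zy\le2e^{N\max I}$ on $[y_1,y_k]$, and define
\[
D_N(\beta)=\Zy(U(\beta))-\Lambda(\beta)^N .
\]
This function is holomorphic in $X$. There is a constant $K>\max I$, independent of $N$ and $g$, such that $|D_N|\le e^{KN}$ in $X$. On the other hand, the first term takes the same value at $\beta_1$ and $\beta_2$, so
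\[
D_N(\beta_2)-D_N(\beta_1)=\Lambda(\beta_1)^N-\Lambda(\beta_2)^N .
\]
Hence there is a constant $K'>0$ such that, for all large $N$ and all such $g$,
\begin{equation}\label{gap}
\max_{i=1,2}|D_N(\beta_i)|\ge e^{-K'N}.
\end{equation}

\emph{The lower bound in Eq.~(\ref{dich}).} Suppose that $|\Zy e^{-NI}-1|\le\varepsilon\le1$ on $[y_1,y_k]$. Then $|D_N|\le\varepsilon e^{KN}$ on $J_0$. The two-constants theorem \cite{Ransford} gives $|D_N(\beta_i)|\le\varepsilon^\omega e^{KN}$. Here $\omega>0$ is the smaller of the harmonic measures of $J_0$ in $X\setminus J_0$ seen from $\beta_1$ and $\beta_2$. With Eq.~(\ref{gap}) we obtain $\varepsilon\ge e^{-(K+K')N/\omega}$, as required.

\emph{The second assertion of Theorem~\ref{thm3}.} Suppose that $\Zy=e^{NI}$ on $\mathcal Y_N$. Since $\Zy$ is convex and $y_1,y_k\in\mathcal Y_N$, we have $\Zy\le e^{N\max I}$ on $[y_1,y_k]$. So Eq.~(\ref{gap}) applies.

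Choose $j$ with $(y_j-y_1)/(y_k-y_1)$ irrational. Consider the series in which $y_j$ occurs $n$ times, $y_k$ occurs $n'$ times, and all other entries are $y_1$. Different pairs $(n,n')$ give different means. The mean lies in $U(J_0)$ whenever $(n/N,n'/N)$ lies in a certain fixed nonempty open subset of the unit triangle. Thus $D_N$ has at least $N^2/C$ distinct zeros $\zeta_l$ in $J_0$ for large $N$.

Let $G_X$ be the Green function of $X$. The maximum principle gives
\[
\ln|D_N(\beta_i)|\le KN-\sum_lG_X(\beta_i,\zeta_l)\le KN-\frac{N^2}{C}\min_{\zeta\in J_0}G_X(\beta_i,\zeta).
\]
The minimum is positive, so this contradicts Eq.~(\ref{gap}) for large $N$.

\begin{thebibliography}{99}
\bibitem{BC} C. Beck and E. G. D. Cohen, Superstatistics, Physica A \textbf{322}, 267 (2003).
\bibitem{BCS} C. Beck, E. G. D. Cohen, and H. L. Swinney, From time series to superstatistics, Phys. Rev. E \textbf{72}, 056133 (2005).
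\bibitem{Sattin} F. Sattin, Bayesian approach to superstatistics, Eur. Phys. J. B \textbf{49}, 219 (2006).
\bibitem{Touchette02} H. Touchette, Temperature fluctuations and mixtures of equilibrium states in the canonical ensemble, arXiv:cond-mat/0212301.
\bibitem{FD} C. Far\'ias and S. Davis, Fundamental temperature exclusively determines the validity of superstatistics, arXiv:2312.04283.
\bibitem{GCY} S. Guan, Q. Chang, and W. Yao, A large deviation approach to superstatistics: thermodynamic duality symmetry between conjugate variables, arXiv:2207.09635.
\bibitem{Touchette09} H. Touchette, The large deviation approach to statistical mechanics, Phys. Rep. \textbf{478}, 1 (2009).
\bibitem{Letac} G. Letac, Duality for real and multivariate exponential families, J. Multivariate Anal. \textbf{188}, 104811 (2022); arXiv:2104.05510.
\bibitem{Yahata} K. Yahata, Legendre duality for simple quadratic natural exponential families, arXiv:2612.46689.
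\bibitem{Shtarkov} Yu. M. Shtarkov, Universal sequential coding of single messages, Probl. Inf. Transm. \textbf{23}, 3 (1987).
\bibitem{BRW} A. Barron, T. Roos, and K. Watanabe, Bayesian properties of normalized maximum likelihood and its fast computation, arXiv:1401.7116.
\bibitem{XB} Q. Xie and A. R. Barron, Asymptotic minimax regret for data compression, gambling, and prediction, IEEE Trans. Inf. Theory \textbf{46}, 431 (2000).
\bibitem{TB} J. Takeuchi and A. R. Barron, Asymptotically minimax regret by Bayes mixtures, arXiv:2406.17929.
\bibitem{DeAngelis} V. De Angelis, Asymptotic expansions and positivity of coefficients for large powers of analytic functions, Int. J. Math. Math. Sci. \textbf{2003}, 1003 (2003).
\bibitem{MS} M. Michelen and J. Sahasrabudhe, A characterization of polynomials whose high powers have non-negative coefficients, arXiv:1910.06890.
\bibitem{Zolotarev} V. M. Zolotarev, \emph{One-Dimensional Stable Distributions} (American Mathematical Society, Providence, 1986).
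\bibitem{Donoghue} W. F. Donoghue, \emph{Monotone Matrix Functions and Analytic Continuation} (Springer, Berlin, 1974).
\bibitem{Mandelbrot} B. B. Mandelbrot, Temperature fluctuation: a well-defined and unavoidable notion, Phys. Today \textbf{42}(1), 71 (1989).
\bibitem{Duren} P. L. Duren, \emph{Univalent Functions} (Springer, New York, 1983).
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995).
\end{thebibliography}

\end{document}
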